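\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title{\bf A short proof of Toda's theorem on\\ Fourier-Mukai transforms and canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\BarC}{Bar}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
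\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\begin{document}
\maketitle

\begin{abstract}
A derived equivalence between smooth projective varieties matches their pluricanonical divisors. Toda proved, under an assumption on the kernels, that it restricts to an equivalence between corresponding complete intersections of such divisors. We give a short proof of this theorem. As an application of the method, we show that the assumption on the kernels can be dropped.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be smooth complex projective varieties whose bounded derived categories of coherent sheaves $D(X)$ and $D(Y)$ are equivalent. An equivalence commutes with Serre functors, so the canonical divisor limits how different $X$ and $Y$ can be. Bondal and Orlov~\cite{BO} proved that $X\cong Y$ when $K_X$ or $-K_X$ is ample, and Kawamata~\cite{Ka} proved that $X$ and $Y$ are birational when $X$ is of general type. To reach the intermediate cases, Toda~\cite{To} cut both varieties down by pluricanonical divisors.

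The purpose of this paper is to give a short proof of his main theorem, which we now recall. Let $\Phi\colon D(X)\to D(Y)$ be a $\CC$-linear exact equivalence with quasi-inverse $\Psi$, and let $\cP$ and $\cE$ be their kernels. There are two correspondences, both constructed in Section~\ref{sec:corr}.
\begin{itemize}
\item For every $m\in\ZZ$ there is an isomorphism $H^0(X,mK_X)\cong H^0(Y,mK_Y)$. We write $E\mapsto E^\dag$ for the resulting bijection $|mK_X|\to|mK_Y|$.
\item Given $E_k\in|m_kK_X|$ for $1\le k\le n$, there is a bijection $C\mapsto C^\dag$ between the connected components of the schemes $\bigcap_k E_k$ and $\bigcap_k E_k^\dag$. It is characterized by the fact that $\Phi$ sends objects supported on $C$ to objects supported on $C^\dag$.
\end{itemize}
As in~\cite{To}, saying that $C$ is a complete intersection means that the local equations of $E_1,\dots,E_n$ form a regular sequence along $C$, and likewise for $C^\dag$. Let $i\colon C\to X$ and $j\colon C^\dag\to Y$ be the inclusions.

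\begin{thm}[Toda {\cite[Theorem 1.1]{To}}]\label{main}
Suppose that
\begin{itemize}
\item[\rm(a)] $C$ and $C^\dag$ are complete intersections;
\item[\rm(b)] the objects $\cP\otimes^{\mathbf L}\cO_{C\times Y}$ and $\cE\otimes^{\mathbf L}\cO_{C\times Y}$ on $X\times Y$ are shifts of sheaves.
\end{itemize}
Then there is an exact equivalence $\Phi_C\colon D(C)\to D(C^\dag)$ for which both squares below commute up to isomorphism of functors:
$$
\begin{CD}
D(X) @>{\mathbf{L}i^*}>> D(C) @>{i_*}>> D(X)\\
@V{\Phi}VV @V{\Phi_C}VV @V{\Phi}VV\\
D(Y) @>{\mathbf{L}j^*}>> D(C^\dag) @>{j_*}>> D(Y).
\end{CD}
$$
\end{thm}

We keep two ideas of Toda: comparing $\cO_E$ with $\cO_{E^\dag}$ by taking cones, and using (b) to regard a sheaf on $X\times Y$ as a sheaf on $C\times C^\dag$. The rest of his argument is replaced by two observations.
\begin{itemize}
\item The support of $\cP$ has connected fibers over both $X$ and $Y$. So a single equality of closed subsets of $X\times Y$ gives both the bijection $C\mapsto C^\dag$ and the comparison of $\cO_C$ with $\cO_{C^\dag}$. In \cite[4.5--4.7 and 5.1]{To} these require a nilpotence argument for natural transformations, Harder-Narasimhan filtrations and a spectral sequence.
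\item The graph of a closed immersion can be cancelled from a convolution of kernels. So it is enough to obtain the right-hand square, on the level of kernels, for $\Phi$ and for $\Psi$. Invertibility of $\Phi_C$ then takes one line, and the left-hand square follows by passing to adjoints. This replaces \cite[Section 5, Steps 3 and 4]{To}, including the appeal to Bridgeland's flatness lemma.
\end{itemize}
Beyond basic sheaf theory, we use only Orlov's theorem on kernels and the invariance of Serre functors. The proof of Theorem~\ref{main} is complete at the end of Section~\ref{sec:proof}. In Section~\ref{sec:drop} one more lemma gives a stronger statement.

\begin{thm}\label{strong}
Theorem~\ref{main} holds without assumption {\rm(b)}.
\end{thm}

Several ingredients are familiar. Conjugation of kernels and the invariance of the pluricanonical spaces appear in Orlov's survey~\cite{Or2}. The connectedness of the fibers of $\Supp\cP$ is in \cite[Chapter 6]{Hu}, and Caucci, Lombardi and Pareschi~\cite{CLP} use it to compare Stein factorizations. The closest result to Theorem~\ref{strong} that we know is due to Lieblich and Olsson~\cite{LO}. Without any assumption like (b), they descend $\cP$ to a fiber product over a dense open subset of the canonical model, by gluing on a cosimplicial scheme. We use the same vanishing of negative Ext sheaves as they do, but combine it with the truncation of dg algebras known from tilting theory~\cite{Ke}. A related obstruction theory for noncommutative divisors is developed by Seidel~\cite{Se}.

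\section{Derived categories and kernels}

\subsection*{Notations and conventions}
\begin{itemize}
\item Schemes are projective over $\CC$, and points are closed points. We put $D(S)=D^b(\Coh S)$ and $D^-(S)=D^-(\Coh S)$.
\item From now on $f_*$, $f^*$ and $\otimes$ denote derived functors. Projections are written $p_1$, $p_{12}$, $p_X$ and so on, and $\Delta$ is a diagonal embedding.
\item The support of a complex is the union of the supports of its cohomology sheaves. By Nakayama's lemma, $\Supp(a\otimes b)=\Supp a\cap\Supp b$ and $\Supp f^*a=f^{-1}(\Supp a)$. An object of $D(S)$ is canonically a direct sum of objects supported on the connected components of its support.
\item For $f\colon S\to T$, we write $\Gamma_f\in D(S\times T)$ for the structure sheaf of the graph.
\end{itemize}

A kernel $\cF\in D^-(S\times T)$ defines a functor
$$\Phi^{\cF}\colon D^-(S)\to D^-(T),\qquad \Phi^{\cF}(a)=p_{2*}(p_1^*a\otimes\cF).$$
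For example $\Phi^{\Gamma_f}\cong f_*$. The convolution of $\cF$ with $\cG\in D^-(T\times U)$ is
$$\cG\circ\cF=p_{13*}(p_{12}^*\cF\otimes p_{23}^*\cG).$$
It is associative, since flat base change and the projection formula identify both bracketings of $\cH\circ\cG\circ\cF$ with $p_{14*}(p_{12}^*\cF\otimes p_{23}^*\cG\otimes p_{34}^*\cH)$. Taking the first scheme to be a point gives $\Phi^{\cG\circ\cF}\cong\Phi^{\cG}\Phi^{\cF}$. When one of the two kernels comes from a diagonal or a graph, the projection formula gives
\begin{align}
\cF\circ\Delta_*a&\cong\cF\otimes p_1^*a, & \Delta_*b\circ\cF&\cong\cF\otimes p_2^*b,\label{diag}\\
\cF\circ\Gamma_f&\cong(f\times1)^*\cF, & \Gamma_g\circ\cF&\cong(1\times g)_*\cF.\label{graph}
\end{align}
In particular $\cO_\Delta$ is a unit for convolution. Exchanging the two factors, $\cF\mapsto\cF^t$, reverses the order of convolution.

We quote the following two results. Here $X$ and $Y$ are smooth projective varieties and $\Phi\colon D(X)\to D(Y)$ is a $\CC$-linear exact equivalence.

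\begin{thm}[Orlov \cite{Or1}]\label{orlov}
We have $\Phi\cong\Phi^{\cP}$ for an object $\cP\in D(X\times Y)$, which is unique up to isomorphism.
\end{thm}

\begin{prop}[see \cite{BO}]\label{serre}
We have $\Phi S_X\cong S_Y\Phi$, where $S_X=(-)\otimes\omega_X[\dim X]$ is the Serre functor.
\end{prop}

\section{Corresponding divisors and their intersections}\label{sec:corr}

We fix the following for the rest of the paper.
\begin{itemize}
\item $\cP\in D(X\times Y)$ and $\cE\in D(Y\times X)$ are the kernels of $\Phi$ and $\Psi$. By Theorem~\ref{orlov}, $\cE\circ\cP\cong\cO_{\Delta_X}$ and $\cP\circ\cE\cong\cO_{\Delta_Y}$.
\item $\Theta\colon D(X\times X)\to D(Y\times Y)$ is the functor $\cF\mapsto\cP\circ\cF\circ\cE$. It is an exact equivalence, with quasi-inverse $\cG\mapsto\cE\circ\cG\circ\cP$.
\item $W=\Supp\cP\subset X\times Y$.
\end{itemize}

\begin{defi}
For $a\in D(X)$ and $b\in D(Y)$, write $a\sim b$ if $\Theta(\Delta_*a)\cong\Delta_*b$.
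\end{defi}

Convolving with $\cP$ on the right, or with $\cE$ on the left, and using \eqref{diag}, we see that $a\sim b$ is equivalent to each of the conditions
\begin{equation}\label{match}
\cP\otimes p_X^*a\cong\cP\otimes p_Y^*b,\qquad\qquad
\cE\otimes p_X^*a\cong\cE\otimes p_Y^*b.
\end{equation}
It follows that $a\sim b$ and $a'\sim b'$ imply $a\otimes a'\sim b\otimes b'$.

\begin{prop}\label{div}
For every $m\in\ZZ$, the functor $\Theta$ induces an isomorphism $H^0(X,mK_X)\cong H^0(Y,mK_Y)$, well defined up to a scalar. If $E\in|mK_X|$ corresponds to $E^\dag\in|mK_Y|$, then $\cO_E\sim\cO_{E^\dag}$.
\end{prop}

\begin{proof}
Proposition~\ref{serre} and the uniqueness of kernels give
$$\cP\otimes p_X^*\omega_X^m[m\dim X]\cong\cP\otimes p_Y^*\omega_Y^m[m\dim Y].$$
Comparing top cohomological degrees, we get $\dim X=\dim Y$. So $\omega_X^m\sim\omega_Y^m$ for all $m$. The isomorphisms $\Theta(\Delta_*\omega_X^m)\cong\Delta_*\omega_Y^m$ are unique up to scalars, and through them $\Theta$ identifies
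$$H^0(X,mK_X)=\Hom(\Delta_*\cO_X,\Delta_*\omega_X^m)\quad\text{with}\quad H^0(Y,mK_Y)=\Hom(\Delta_*\cO_Y,\Delta_*\omega_Y^m).$$
The cone of the morphism defined by an equation of $E$ is $\Delta_*(\cO_E\otimes\omega_X^m)$. Since $\Theta$ preserves cones, $\cO_E\otimes\omega_X^m\sim\cO_{E^\dag}\otimes\omega_Y^m$. Now tensor with $\omega_X^{-m}\sim\omega_Y^{-m}$.
\end{proof}

\begin{lem}\label{conn}
The fibers of $W\to X$ and of $W\to Y$ are non-empty and connected.
\end{lem}

\begin{proof}
The fiber over $x\in X$ is the support of $\Phi(\cO_x)$. This object has endomorphism ring $\CC$, so it is non-zero and indecomposable. The same argument applies over $Y$, because $\cP^t$ is also the kernel of an equivalence, with inverse kernel $\cE^t$.
\end{proof}

Now take $E_k\in|m_kK_X|$ for $1\le k\le n$, and put $Z=\bigcap_kE_k$ and $Z^\dag=\bigcap_kE_k^\dag$.

\begin{prop}\label{comp}
There is a bijection $C\mapsto C^\dag$ between the connected components of $Z$ and of $Z^\dag$ such that $\Phi$ sends objects supported on $C$ to objects supported on $C^\dag$. If $C$ and $C^\dag$ are complete intersections, then $\cO_C\sim\cO_{C^\dag}$.
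\end{prop}

\begin{proof}
Consider the Koszul complexes $\cK=\bigotimes_k\cO_{E_k}$ and $\cK^\dag=\bigotimes_k\cO_{E_k^\dag}$. Proposition~\ref{div} gives $\cK\sim\cK^\dag$, that is,
\begin{equation}\label{koszul}
\cP\otimes p_X^*\cK\cong\cP\otimes p_Y^*\cK^\dag.
\end{equation}
Taking supports, we find that $W\cap(Z\times Y)=W\cap(X\times Z^\dag)$. Call this set $V$. The projections $V\to Z$ and $V\to Z^\dag$ are closed maps with non-empty connected fibers, by Lemma~\ref{conn}. Hence both are bijective on connected components. This defines $C\mapsto C^\dag$, and the corresponding component of $V$ is
$$V_C=W\cap(C\times Y)=W\cap(X\times C^\dag).$$
If $a$ is supported on $C$, then $p_X^*a\otimes\cP$ is supported on $V_C$, so $\Phi(a)$ is supported on $C^\dag$.

If $C$ and $C^\dag$ are complete intersections, the summands of $\cK$ and $\cK^\dag$ supported on them are $\cO_C$ and $\cO_{C^\dag}$. Taking the summands of \eqref{koszul} supported on $V_C$ then gives $\cP\otimes p_X^*\cO_C\cong\cP\otimes p_Y^*\cO_{C^\dag}$.
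\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

There are three steps: we construct kernels on $C\times C^\dag$ and $C^\dag\times C$, show that they are inverse to each other, and read off the diagram. Recall that push-forward along a closed immersion commutes with taking cohomology sheaves and is fully faithful on sheaves.

\begin{step}\label{s1}
There are $\cP_C\in D(C\times C^\dag)$ and $\cE_C\in D(C^\dag\times C)$ such that
\begin{equation}\label{key}
\cP\circ\Gamma_i\cong\Gamma_j\circ\cP_C,\qquad\qquad\cE\circ\Gamma_j\cong\Gamma_i\circ\cE_C.
\end{equation}
\end{step}

\begin{proof}
By Proposition~\ref{comp} and \eqref{match},
$$(i\times1)_*(i\times1)^*\cP\cong\cP\otimes p_X^*\cO_C\cong\cP\otimes p_Y^*\cO_{C^\dag}.$$
The middle term is a shifted sheaf by (b), and the last term shows that the ideal of $C^\dag$ annihilates this sheaf. Hence $(i\times1)^*\cP\cong(1\times j)_*\cP_C$ for a shifted sheaf $\cP_C$ on $C\times C^\dag$. By \eqref{graph} this is the first isomorphism. The second is obtained in the same way from $\cE\otimes p_Y^*\cO_{C^\dag}\cong\cE\otimes p_X^*\cO_C$, which is also a shifted sheaf by (b).
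\end{proof}

\begin{step}\label{s2}
We have $\cE_C\circ\cP_C\cong\cO_{\Delta_C}$ and $\cP_C\circ\cE_C\cong\cO_{\Delta_{C^\dag}}$.
\end{step}

\begin{proof}
By \eqref{key},
$$\Gamma_i\circ\cE_C\circ\cP_C\cong\cE\circ\Gamma_j\circ\cP_C\cong\cE\circ\cP\circ\Gamma_i\cong\Gamma_i.$$
By \eqref{graph} this says that $(1\times i)_*(\cE_C\circ\cP_C)\cong(1\times i)_*\cO_{\Delta_C}$. Since $1\times i$ is a closed immersion, $\cE_C\circ\cP_C$ is a sheaf, and this sheaf is isomorphic to $\cO_{\Delta_C}$. The other isomorphism is symmetric.
\end{proof}

\begin{step}\label{s3}
The functor $\Phi_C=\Phi^{\cP_C}$ has the required properties.
\end{step}

\begin{proof}
Put $\Psi_C=\Phi^{\cE_C}$. By Step~\ref{s2}, $\Phi_C$ and $\Psi_C$ are quasi-inverse equivalences between $D^-(C)$ and $D^-(C^\dag)$. By \eqref{key},
$$\Phi\, i_*\cong j_*\Phi_C,\qquad\qquad\Psi j_*\cong i_*\Psi_C.$$
Since $i_*$ and $j_*$ detect boundedness, $\Phi_C$ and $\Psi_C$ restrict to equivalences between $D(C)$ and $D(C^\dag)$. The first isomorphism is the right-hand square. Taking left adjoints in the second, on the categories $D^-$, gives $j^*\Phi\cong\Phi_C\,i^*$, which is the left-hand square.
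\end{proof}

This proves Theorem~\ref{main}.

\section{Removing the assumption on the kernels}\label{sec:drop}

Assumption (b) was used only in Step~\ref{s1}, to write $(i\times1)^*\cP$ as a push-forward from $C\times C^\dag$, and likewise for $\cE$. The following lemma does this for complexes.

\begin{lem}\label{descent}
Let $I\subset\cO_Y$ be the ideal of $C^\dag$ and let $\pi\colon C\times Y\to Y$ be the projection. Let $\cQ\in D(C\times Y)$ and $\cR=\pi_*\RHom(\cQ,\cQ)$. If $H^k(\cR)=0$ for $k<0$ and $I\cdot H^0(\cR)=0$, then $\cQ\cong(1\times j)_*\cQ_0$ for some $\cQ_0\in D(C\times C^\dag)$.
\end{lem}

\begin{proof}
Represent $\cQ$ by a bounded below complex $J$ of injective $\cO_{C\times Y}$-modules. Let $\cB$ be the sheaf of dg $\cO_Y$-algebras $U\mapsto\Hom^\bullet_{C\times U}(J,J)$. Both $H^k(\cB)$ and $H^k(\cR)$ are the sheaf associated with $U\mapsto\Ext^k_{C\times U}(\cQ,\cQ)$. So the dg subalgebra $\tau_{\le0}\cB$ maps quasi-isomorphically onto $H^0(\cB)$. Pulling back termwise along the flat map $\pi$, we get a quasi-isomorphism of dg $\cO_{C\times Y}$-algebras
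$$\cA=\pi^*\tau_{\le0}\cB\longrightarrow\cH=\pi^*H^0(\cB).$$
Here $\cA$ acts on $J$, and $I$ annihilates $\cH$.

For $M=\cA$ or $M=\cH$, form the bar complex over $\CC$,
$$\BarC(M)=\bigoplus_{r\ge0}M\otimes_{\CC}(\cA[1])^{\otimes_{\CC}\,r}\otimes_{\CC}J,$$
with its usual differential and with $\cO_{C\times Y}$ acting on the factor $M$. There are $\cO_{C\times Y}$-linear maps
$$J\longleftarrow\BarC(\cA)\longrightarrow\BarC(\cH).$$
The first is the bar resolution of $J$. The second is a quasi-isomorphism on each graded piece of the increasing filtration by $r$, because $\otimes_{\CC}$ is exact. So both maps are quasi-isomorphisms. Every term of $\BarC(\cH)$ is annihilated by $I$. Thus $\BarC(\cH)$ is a complex of $\cO_{C\times C^\dag}$-modules with bounded coherent cohomology, and it defines the required object $\cQ_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
We check the hypotheses of Lemma~\ref{descent} for $\cQ=(i\times1)^*\cP$. Put $\cN=p_{Y*}(\cP^\vee\otimes\cP)$, a perfect complex on $Y$. By Proposition~\ref{comp}, \eqref{match} and the projection formula,
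$$\cR\cong p_{Y*}(\cP^\vee\otimes\cP\otimes p_X^*\cO_C)\cong p_{Y*}(\cP^\vee\otimes\cP\otimes p_Y^*\cO_{C^\dag})\cong\cN\otimes\cO_{C^\dag}.$$
The derived restriction of $\cP$ to $X\times\{y\}$ is the image of $\cO_y$ under the equivalence with kernel $\cP^t$. By base change, the derived fiber of $\cN$ at $y$ is therefore $\mathbf{R}\Hom(\cO_y,\cO_y)$, which has no negative cohomology. So a minimal free complex representing the stalk $\cN_y$ lies in degrees $\ge0$. It follows that $\cR$ has no negative cohomology, and $I$ annihilates its cohomology sheaves.

Lemma~\ref{descent} and \eqref{graph} now give the first isomorphism in \eqref{key}. Exchanging the roles of $(X,C,\cP)$ and $(Y,C^\dag,\cE)$ gives the second. Steps~\ref{s2} and~\ref{s3} apply without change.
\end{proof}

For $n=1$, assumption (a) is automatic. Summing over connected components, we obtain the following.

\begin{cor}
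For every $m\in\ZZ$ and every $E\in|mK_X|$, possibly singular or non-reduced, $\Phi$ induces an equivalence $D(E)\cong D(E^\dag)$ compatible with restriction and push-forward.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem{CLP} F.~Caucci, L.~Lombardi and G.~Pareschi, \emph{Derived invariance of the Albanese relative canonical ring}, arXiv:2206.10739.

\bibitem{Hu} D.~Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Ka} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem{Ke} B.~Keller, \emph{A remark on tilting theory and DG algebras}, Manuscripta Math. \textbf{79} (1993), 247--252.

\bibitem{LO} M.~Lieblich and M.~Olsson, \emph{Derived equivalences over base schemes and support of complexes}, arXiv:2208.14378.

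\bibitem{Or1} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{Or2} D.~Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math. Surveys \textbf{58} (2003), 511--591.

\bibitem{Se} P.~Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II}, arXiv:1404.1352.

\bibitem{To} Y.~Toda, \emph{Fourier-Mukai transforms and canonical divisors}, Compositio Math. \textbf{142} (2006), 962--982. Numbering refers to arXiv:math/0312015.

\end{thebibliography}

\end{document}
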